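\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\s{\sigma}
\def\ft{\mathfrak t}\def\fl{\mathfrak l}\def\fc{\mathfrak c}
\def\fm{\mathfrak m}\def\fa{\mathfrak a}
\def\ad{\mathrm{ad}\,}
\def\proof{\noindent{\it Proof.}\;}
\def\qed{\hfill$\square$}
\newcommand{\proofof}[1]{\medskip\noindent{\it Proof of \ref{#1}}.}

\begin{document}

\title{Quantum cohomology of rational homogeneous spaces\\
Graded semi-simplicity and consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum cohomology of $G/P$ is graded modulo the index of $G/P$. For every simple group $G$ and every parabolic subgroup $P$, we decide whether it becomes semisimple along the part of the big quantum cohomology where this grading survives. This happens exactly when a strange duality, that is, an automorphism reversing degrees, exists somewhere on that locus. The criterion is a congruence between the degrees of the Weyl groups $W$ and $W_P$. When it fails, these degrees determine all the singularities that remain.
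\end{abstract}

{\def\thefootnote{\relax}\footnote{\hspace{-6.8mm}
Key words: quantum cohomology, homogeneous spaces, strange duality, equivariant singularities.\\
Mathematics Subject Classification: 14M15, 14N35, 32S30}}

\section{Introduction}

The starting point of this paper is the article \cite{cmp3} of Chaput, Manivel and Perrin. They showed that the quantum cohomology ring of a (co)minuscule space $X=G/P$ is semisimple at $q=1$, and that complex conjugation then gives the degree reversing involution of \cite{cmp2}, called {\it strange duality}. Both properties fail for the symplectic Grassmannian $G_\omega(2,6)$, and they conjectured that in Picard number one only (co)minuscule spaces are semisimple.

Counterexamples were soon found among adjoint varieties \cite{cp}, and no general classification has replaced the conjecture (see \cite{hm} for recent computations). The general criteria for non semi-simplicity, due to Chaput--Perrin \cite{cp} and to Galkin--Leung--Li--Xiong \cite{gllx}, come from the grading modulo the index $r$ of $X$. In the other direction, Li, Liu, Yu and Zhang \cite{llyz} have proved that the big quantum product $\star_\tau$ is semisimple for general $\tau\in H^*(X)$. But a general $\tau$ destroys the grading, and the very notion of strange duality with it.

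We solve the classification problem on the locus where the grading survives. Let $G$ be simple of rank $n$, let $P$ be any proper parabolic subgroup, and let $r$ be the largest integer dividing $c_1(X)$. We call {\it graded locus} a small neighbourhood $M_0$ of the origin in
$$\bigoplus_{j\equiv1\ (r)}H^{2j}(X,\CC).$$
For $\tau\in M_0$ the algebra $A_\tau=(H^*(X,\CC),\star_\tau)$ is $\ZZ/r$-graded, so the group $\mu_r$ acts on its spectrum $Z_\tau$. The quantum parameters are fixed as in section 2. In Picard number one, $A_0$ is isomorphic to $QH^*(X)_{q=1}$.

Let $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ be the degrees of the basic invariants of $W_P$ and of $W$ on a Cartan subalgebra $\ft$. The Poincar\'e polynomial of $X$ is $P_X(t)=\prod(1-t^{b_i})/(1-t^{a_i})$. We say that a positive integer $d$ is
\begin{itemize}
\item {\it balanced} if it divides as many $a_i$ as $b_i$, that is, if $P_X(e^{2i\pi/d})\ne0$;
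\item {\it resonant} if it is balanced, but the multisets $\{a_i\}$ and $\{b_i\}$ differ modulo $d$.
\end{itemize}
The space $X$ is {\it resonant} if some divisor of $r$ is.

\begin{theo}\label{main}
For any $X=G/P$, the following are equivalent:
\begin{enumerate}
\item $X$ is not resonant;
\item $A_\tau$ is semisimple for general $\tau\in M_0$;
\item for some $\tau\in M_0$, the algebra $A_\tau$ has an automorphism sending degree $i$ to degree $-i$, for all $i\in\ZZ/r$.
\end{enumerate}
In that case, for general real $\tau\in M_0$, complex conjugation gives such an involution, and each $\zeta\in\mu_r$ fixes exactly $P_X(\zeta)$ points of $Z_\tau$.
\end{theo}

This follows from a description of all the local rings of $Z_\tau$, which also covers the resonant spaces.

\begin{theo}\label{sing}
Let $\tau\in M_0$ be general, and let $z\in Z_\tau$ have stabilizer $\mu_d$. Then $d$ is balanced. Reduce the multisets $\{a_i\}$ and $\{b_i\}$ modulo $d$, cancel their common elements, and let $w_1,\ldots,w_s$ be what is left of the first one. Then $Z_\tau$ has embedding dimension $s$ at $z$. Its local ring is the Jacobian ring of a general function of degree $1$ modulo $d$, in variables of degrees $w_1,\ldots,w_s$.
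\end{theo}

For the function, ``general'' means the following: when $\tau$ and the homogeneous coordinates vary, its jets of any given order fill an open subset of the space of jets of degree $1$ modulo $d$.

The resonant spaces can be listed. We number the simple roots as in Bourbaki.

\begin{prop}\label{list}
The resonant spaces all have Picard number one. They are:
\begin{itemize}
\item the isotropic Grassmannians in the table
$$\begin{array}{lccc}
X&&r&\kappa\\
G_Q(k,2n+1)&k\le n-1&2n-k&k-1\\
G_\omega(k,2n)&k\le n&2n-k+1&k\\
G_Q(k,2n)&k\le n-2&2n-k-1&k
\end{array}$$
for which $r$ has an odd divisor $d\ge5$ with $\kappa\bmod d\in\{2,4,\ldots,d-3\}$;
\item the thirteen spaces $E_6/P_i$ $(i=2,4)$, $E_7/P_i$ $(i=1,3,6)$, $E_8/P_i$ $(i=1,2,3,5,7,8)$ and $F_4/P_i$ $(i=3,4)$.
\end{itemize}
\end{prop}

A consequence for the small quantum ring is that the conjecture of \cite{cmp3} holds almost always.

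\begin{coro}\label{density}
If $X$ is resonant, $QH^*(X)_{q=1}$ is not semisimple and has no automorphism reversing degrees. Among the isotropic Grassmannians of groups of rank at most $n$, the proportion of resonant ones tends to one as $n\to\infty$.
\end{coro}

We do not obtain the classification of the spaces for which the undeformed ring $A_0$ is semisimple. In section 7 we give non resonant spaces for which it is not, so the deformation in Theorem \ref{main} is really needed.

The proofs compare two presentations of the local rings of $Z_\tau$. One deforms Borel's presentation. The other comes from a generating function, which exists by the regularity theorem of \cite{llyz}; this is our only deep input. The use of generating functions for Frobenius manifolds is developed in \cite{her}. Deforming a symmetric singularity as far as its symmetry allows is a classical idea, see \cite{rob}, and \cite{kkpy} for quantum cohomology. The importance of the action of $\mu_r$ for derived categories was stressed in \cite{ks}.

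In the last section we return to (co)minuscule spaces, and give the conceptual explanation requested in \cite{cmp3} for the fact that complex conjugation permutes the Schubert classes up to scalars. The conclusions there are known, and only the uniform argument is new.

\section{The graded locus}

Let $V=H^*(X,\CC)$, with its Schubert basis $e_1,\ldots,e_N$. Degrees are complex codimensions. We write $\tau=\sum\tau_ae_a$, and $p_a=p(e_a)$ for $p\in V^*$.

\begin{theo}[\cite{llyz}, Theorems 1.2 and 1.4]\label{reg}
The big quantum product of $G/P$ converges for $(q,\tau)$ near the origin. The big quantum cohomology ring, with coefficients in $\CC(q)[[\tau]]$, is a regular ring.
\end{theo}

We fix positive real quantum parameters $q$, small and general, and then a small polydisc $M\subset V$ centered at the origin. Let $\Sigma\subset M\times V^*=T^*M$ be the analytic space of pairs $(\tau,p)$ such that $p$ is a character of $A_\tau$. It is finite and flat over $M$, with fibers $Z_\tau$.

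The Jacobian criterion at the points of $\Sigma$ over $\tau=0$ only involves polynomials in $q$ and $p$. By Theorem \ref{reg} it is satisfied over $\CC(q)$, hence for general $q$. So we may suppose that {\it $\Sigma$ is smooth}. It is then \'etale over a dense open subset of $M$. There its sheets are the graphs of the differentials of the canonical coordinates (see \cite{her}). Therefore {\it $\Sigma$ is Lagrangian}.

Give $p_a$ the degree $\deg e_a$ and $\tau_a$ the degree $1-\deg e_a$, modulo $r$. Let $\zeta\in\mu_r$ multiply each coordinate of degree $i$ by $\zeta^i$. By the dimension axiom for Gromov--Witten invariants, this action preserves $\Sigma$. Its fixed locus in $M$ is the graded locus $M_0=M\cap V_1$, where $V_1$ is spanned by the classes of degree $1$ modulo $r$.

\begin{lemm}\label{borel}
For $\tau\in M_0$, the scheme $Z_\tau$ is equivariantly isomorphic to the zero scheme, in a ball of $\CC^n$, of polynomials $R_1,\ldots,R_n$. The coordinates have degrees $a_i$, and the $R_i$ are homogeneous of degrees $b_i$, modulo $r$.
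\end{lemm}

\proof
Write $B=\CC[\ft]^{W_P}=\CC[X_1,\ldots,X_n]$ and $\CC[\ft]^W=\CC[Y_1,\ldots,Y_n]$, so that $H^*(X)=B/(Y_1,\ldots,Y_n)$. Choose homogeneous $u_1,\ldots,u_N\in B$ lifting a basis. Let $\phi:B\to A_\tau$ be the algebra morphism sending each $X_i$ to its cohomology class. It preserves degrees modulo $r$.

Since $q$ and $\tau$ are small, the $\phi(u_j)$ form a basis, and $\phi(Y_i)=\sum c_{ij}\phi(u_j)$ with small coefficients. Put $R_i=Y_i-\sum c_{ij}u_j$. By conservation of number, the zero scheme of the $R_i$ in the unit ball has length $N$. The operators $\phi(X_i)\star_\tau$ are close to nilpotent ones, so $\phi$ embeds $Z_\tau$ in this scheme. Both have length $N$, so they are equal. \qed

\begin{lemm}\label{gen}
Let $\tau^0\in M_0$, and let $z\in Z_{\tau^0}$ be fixed by $\mu_d\subset\mu_r$. Let $s$ be the embedding dimension of $Z_{\tau^0}$ at $z$. There are variables $y_1,\ldots,y_s$, of degrees $w_1,\ldots,w_s$ modulo $d$, and a germ $F(y,\tau)$ at $(0,\tau^0)$, of degree $1$ modulo $d$, such that:
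\begin{itemize}
\item near $z$, $\Sigma$ is equivariantly isomorphic over $M$ to the space $\partial F/\partial y=0$;
\item a class $v\in V$, seen as a function on $\Sigma$, is the derivative $\partial_vF$ of $F$ in the direction $v$ of $M$.
\end{itemize}
\end{lemm}

\proof
This is Arnold's construction of a generating family, keeping track of degrees. Let $T=T_z\Sigma\cap V^*$ be the Zariski tangent space of $Z_{\tau^0}$. Choose a set $I$ of $s$ indices such that the $e_a$, $a\in I$, restrict to a basis of $T^*$, and let $J$ be its complement.

We claim that $(p_I,\tau_J)$ are local coordinates on $\Sigma$. Let $(\dot\tau,\dot p)\in T_z\Sigma$ satisfy $\dot p_I=0$ and $\dot\tau_J=0$. Since $\Sigma$ is Lagrangian, $\dot\tau$ annihilates $T$. It is a combination of the $e_a$, $a\in I$, so it is zero. Then $\dot p\in T$, and $\dot p_I=0$ gives $\dot p=0$.

The form $\sum_Jp_ad\tau_a-\sum_I\tau_adp_a$ is closed on $\Sigma$ and has degree $1$. It has a local primitive $S(p_I,\tau_J)$, which we can choose of degree $1$ modulo $d$. Put
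$$F=S(p_I,\tau_J)+\sum_{a\in I}p_a\tau_a .$$
The equations $\partial F/\partial p_I=0$ give $\tau_I$ its value on $\Sigma$, and on this locus $\partial F/\partial\tau_a=p_a$ for every $a$. Finally take $y=p_I-p_I(z)$. These variables are homogeneous modulo $d$, because $p_a(z)=0$ unless $d$ divides $\deg e_a$. \qed

\medskip
In particular the local ring $A_z$ of $Z_{\tau^0}$ at $z$ is the Jacobian ring of $f=F(\cdot,\tau^0)$. Its embedding dimension is the number of variables, so the Hessian of $f$ vanishes at the origin.

Consider a local Artinian $\ZZ/d$-graded algebra $A=\mathcal O/\fa$, where $(\mathcal O,\fm)$ is a power series ring in homogeneous variables. The kernel and the cokernel of $\fa/\fm\fa\to\fm/\fm^2$ do not depend on the presentation: they are the first two homology groups of the cotangent complex at the closed point. So the difference of graded dimensions
$$\delta(A)=\dim_t\fm/\fm^2-\dim_t\fa/\fm\fa\in\ZZ[t]/(t^d-1)$$
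is an invariant of $A$. Let $D_d$ be the class in $\ZZ[t]/(t^d-1)$ of
$$D=\sum_{i=1}^n(t^{a_i}-t^{b_i}).$$
Thus $d$ is balanced when $D_d$ has no constant term, and resonant when in addition $D_d\ne0$.

\begin{prop}\label{compare}
Let $d$ divide $r$ and let $\tau\in M_0$.
\begin{enumerate}
\item If $z\in Z_\tau$ is fixed by $\mu_d$ then, with the notation of Lemma \ref{gen},
$$\delta(A_z)=D_d=\sum_{i=1}^s(t^{w_i}-t^{1-w_i}).$$
\item If $d$ is balanced, such a point exists, and $D_d(t)=-tD_d(t^{-1})$.
\end{enumerate}
\end{prop}

\proof
Lemmas \ref{borel} and \ref{gen} give two presentations of $A_z$ with as many equations as variables. In both cases the equations form a basis of $\fa/\fm\fa$. The derivative $\partial f/\partial y_i$ has degree $1-w_i$, and the first assertion follows.

A generator $\zeta$ of $\mu_d$ has trace $P_X(\zeta)$ on $A_\tau$. If it fixed no point, it would permute the local factors without preserving any, and this trace would be zero. The symmetry of $D_d$ is read off the first assertion. \qed

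\section{The singularities that remain}

\proofof{sing}
Let $\Sigma_0$ be the reduced preimage of $M_0$ in $\Sigma$. Outside a nowhere dense analytic subset of $M_0$, the finite map $\Sigma_0\to M_0$ is an unramified covering, and the embedding dimension of the fibers $Z_\tau$ is locally constant on $\Sigma_0$. By flatness, so is the length of their local rings. Take $\tau^0$ outside this subset, and $z\in Z_{\tau^0}$ with stabilizer $\mu_d$. Let $F$, $f$, $s$ and the $w_i$ be given by Lemma \ref{gen}.

\smallskip
{\it Step 1. The space $V_1$ maps onto the part of $A_z$ of degree $1$ modulo $d$.}
Take an element of this part, and extend it by zero to a function on $Z_{\tau^0}$. Since $\mu_d$ is the full stabilizer of $z$, the component of degree $1$ modulo $r$ of this function restricts at $z$ to $d/r$ times the given element.

\smallskip
{\it Step 2. No $w_i$ is equal to $1$.}
Otherwise Step 1 gives $v\in V_1$ such that $\partial_vF(\cdot,\tau^0)\equiv y_i$ modulo the Jacobian ideal of $f$, which lies in $\fm^2$. Along the path $\tau^0+\epsilon v$ in $M_0$, the point $z$ extends to a holomorphic family $y(\epsilon)$ of critical points. Differentiate the identity
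$$\frac{\partial F}{\partial y_i}(y(\epsilon),\tau^0+\epsilon v)=0$$
at $\epsilon=0$. As the Hessian of $f$ vanishes, we get $1=0$.

\smallskip
{\it Step 3. No $w_i$ is equal to $0$, and $d$ is balanced.}
By Step 2, all the derivatives of $f$ have non zero degree. So they vanish on the subspace of $\CC^s$ fixed by $\mu_d$. The critical point is isolated, hence this subspace is zero. By Proposition \ref{compare}, $D_d$ has no constant term.

\smallskip
{\it Step 4. The function $f$ is general.}
Fix $\ell\ge2$. Let $\mathcal J$ be the space of $\ell$-jets of functions of $y$ of degree $1$ modulo $d$. Let $\mathcal G$ be the group of $\ell$-jets of equivariant automorphisms of $(\CC^s,0)$. Consider, near $(\mathrm{id},\tau^0)$, the map
$$\mathcal G\times M_0\to\mathcal J,\qquad(\varphi,\tau)\mapsto F(\varphi(y),\tau).$$
The image of its differential contains the sums $\sum g_i\,\partial f/\partial y_i$ with $g_i$ of degree $w_i$, since these $g_i$ vanish at the origin by Step 3. Such sums make up the degree one part of the Jacobian ideal. The image also contains the $\partial_vF$ for $v\in V_1$, and these span the quotient by Step 1. So the map is a submersion.

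\smallskip
{\it Step 5. Identification of the $w_i$.}
For $\tau\in M_0$ near $\tau^0$, the function $F(\cdot,\tau)$ has no linear term, by Step 2. So the origin is a critical point, and it is the point of $Z_\tau$ near $z$. Its embedding dimension is still $s$, so $F(\cdot,\tau)$ has no quadratic term. By Step 4, the jets in an open subset of $\mathcal J$ have no quadratic term. Hence no monomial $y_iy_j$ has degree $1$. This says that the multisets $\{w_i\}$ and $\{1-w_i\}$ are disjoint. By Proposition \ref{compare}, $\sum t^{w_i}$ is the positive part of $D_d$, as claimed. \qed

\medskip
The length of $A_z$ is also constant near $\tau^0$. By Step 4 and finite determinacy, it is the smallest Milnor number of a function of degree $1$ modulo $d$ in the $y_i$.

\section{The complex involution}

\proofof{main}
Suppose that $X$ is not resonant, and let $\tau\in M_0$ be general. If $z\in Z_\tau$ has stabilizer $\mu_d$, then $d$ is balanced by Theorem \ref{sing}. So $D_d=0$, hence $s=0$ and $z$ is a reduced point. Thus (1) implies (2).

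Suppose (2). The discriminant of $A_\tau$ is then a non zero holomorphic function on $M_0$, so it does not vanish at a general real $\tau$. The algebra $A_\tau$ is defined over the reals, and is the algebra of functions on the finite set $Z_\tau\subset V^*$. This set is stable under $p\mapsto\bar p$. As in \cite{cmp3}, define $\iota(a)(p)=a(\bar p)$. This is an algebra involution, which sends a real class to the complex conjugate function. It reverses degrees because $\overline{\zeta\cdot p}=\zeta^{-1}\cdot\bar p$. This proves (3). The number of fixed points of $\zeta$ is its trace $P_X(\zeta)$ on $A_\tau$.

Suppose (3), and let $d$ be a balanced divisor of $r$. By Proposition \ref{compare}, some $z\in Z_\tau$ is fixed by $\mu_d$. The automorphism conjugates $\zeta$ into $\zeta^{-1}$. So it takes $z$ to a fixed point $z'$ of $\mu_d$, and identifies $A_z$ with $A_{z'}$ while reversing degrees. Therefore
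$$D_d(t^{-1})=\delta(A_z)(t^{-1})=\delta(A_{z'})(t)=D_d(t).$$
We also know that $D_d(t)=-tD_d(t^{-1})$. Hence $(1+t)D_d=0$, which means that consecutive coefficients of $D_d$ are opposite. The constant one is zero, so $D_d=0$. Thus (3) implies (1). \qed

\section{Isotropic Grassmannians}

For the maximal parabolic subgroup $P_k$, the degrees of the classical Weyl groups give
\begin{align}
D&=\sum_{i=1}^k(t^i-t^{2n+2-2i})&&\text{in types $B_n$, $C_n$},\label{bc}\\
D&=\sum_{i=1}^k(t^i-t^{2n-2i})+t^{n-k}-t^n&&\text{in type $D_n$, $k\ne n-1$}.\label{dd}
\end{align}

\proofof{list}
We treat here the classical spaces of Picard number one, and the others in the next section. Ordinary Grassmannians and spinor varieties have semisimple $A_0$ by \cite{cmp3}, so they are not resonant. There remain the spaces in the table. Let $d>1$ divide $r$, and put
$$C_\kappa=\sum_{i=1}^\kappa(t^i-t^{\kappa+1-2i})\in\ZZ[t]/(t^d-1).$$
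Then $D_d=C_\kappa$ in types $B$ and $C$, and $D_d=C_\kappa+t^{n-k}-t^n$ in type $D$.

Suppose that $d$ is even. Then $\kappa$ is odd, and $C_\kappa$ has constant term $-\lfloor\kappa/d\rfloor-1$. So $d$ can only be balanced in type $D$, with $k<d$ and $d\mid n-k$. Since $r=2(n-k)+k-1$, this forces $k=1$, and then $D_d=0$.

Suppose that $d=2e+1$. Then $C_\kappa$ only depends on the remainder $c$ of $\kappa$ modulo $d$. If $c$ is odd, its constant term is $-1$. If $c=2j$, then
\begin{equation}\label{even}
C_\kappa=\sum_{i=1}^j(t^{2i}-t^{2(e+1-i)}).
\end{equation}
This has no constant term, and its positive part is $t^2+t^4+\cdots+t^{2j'}$, where $j'=\min(j,e-j)$. It is non zero exactly when $0<j<e$. This settles types $B$ and $C$.

In type $D$ we have $2n\equiv1+c$ and $2(n-k)\equiv1-c$. If $c=0$ or $1$, then $D_d=0$. If $c>1$ is odd, or if $c=d-1$, the constant term of $D_d$ is $-1$. If $c=2j$ with $0<j<e$, then $d$ is balanced. In that case $D_d=0$ would force $j'=1$ and $n\equiv2$, hence $c=3$, which is absurd. \qed

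\medskip
In types $B$ and $C$ the singularities of Theorem \ref{sing} are close to familiar ones.

\begin{prop}
In types $B$ and $C$, let $d=2e+1$ divide $r$, with $\kappa\equiv2j$ modulo $d$ and $0\le j\le e$. For general $\tau\in M_0$, a point of $Z_\tau$ with stabilizer $\mu_d$ has length $\binom ej$ and embedding dimension $\min(j,e-j)$.
\end{prop}

\proof
By (\ref{even}), the variables have degrees $2,4,\ldots,2j'$. Give them the integer weights $1,2,\ldots,j'$. A monomial has degree $1$ modulo $d$ when its weight is congruent to $e+1$. So the initial part of a general function is a general quasi-homogeneous polynomial of weight $e+1$. Such a polynomial has an isolated singularity. Indeed, the power sum of degree $e+1$, written in terms of $j'$ elementary symmetric functions, has Jacobian ring $H^*(G(j',e))$ \cite{gep}. The Milnor number only depends on the weights, so it is $\binom e{j'}$. \qed

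\medskip
For $G_\omega(2,6)$ and $d=5$, this is the double point found in \cite{cmp3}. For $G_\omega(2j,2n)$ and $d=r$ we get a point of length $\binom{n-j}j$.

\proofof{density}
A resonant space has Picard number one, so the value of $q$ can be changed to $1$ by rescaling the graded pieces. Semi-simplicity is an open condition, so the first assertion follows from Theorem \ref{main}.

Fix one of the three classical types. For a prime $p\ge5$, the map $(k,n)\mapsto(\kappa,r)$ is bijective modulo $p$. So $p$ is a resonant divisor of $r$ for exactly $(p-3)/2$ of the $p^2$ classes of $(k,n)$. By the Chinese remainder theorem, for every $x$ the upper density of non resonant pairs is at most
$$\prod_{5\le p\le x}\Big(1-\frac{p-3}{2p^2}\Big).$$
This tends to zero, since $\sum1/p$ diverges. \qed

\section{The remaining cases}

\subsection{Exceptional Grassmannians}

The degrees $b_i$ are $(2,6)$ for $G_2$, $(2,6,8,12)$ for $F_4$, $(2,5,6,8,9,12)$ for $E_6$, $(2,6,8,10,12,14,18)$ for $E_7$, and $(2,8,12,14,18,20,24,30)$ for $E_8$. For each maximal parabolic subgroup, up to diagram symmetry, the table gives the balanced divisors $d>1$ of $r$. The last column gives the degrees $w_i$ of Theorem \ref{sing} when $D_d\ne0$.

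$$\begin{array}{lclcl}
X&r&a_1,\ldots,a_n&d&w_1,\ldots,w_s\\[2pt]
G_2/P_1&5&1,2&5&\\
G_2/P_2&3&1,2&&\\
F_4/P_1&8&1,2,4,6&&\\
F_4/P_2&5&1,2,2,3&5&\\
F_4/P_3&7&1,2,2,3&7&2,3\\
F_4/P_4&11&1,2,4,6&11&4\\
E_6/P_1&12&1,2,4,5,6,8&2,4&\\
E_6/P_2&11&1,2,3,4,5,6&11&3,4\\
E_6/P_3&9&1,2,2,3,4,5&&\\
E_6/P_4&7&1,2,2,2,3,3&7&2,3,3\\
E_7/P_1&17&1,2,4,6,6,8,10&17&4,6\\
E_7/P_2&14&1,2,3,4,5,6,7&7&\\
E_7/P_3&11&1,2,2,3,4,5,6&11&2,4,5\\
E_7/P_4&8&1,2,2,2,3,3,4&&\\
E_7/P_5&10&1,2,2,3,3,4,5&5&\\
E_7/P_6&13&1,2,2,4,5,6,8&13&2,4\\
E_7/P_7&18&1,2,5,6,8,9,12&3,9&\\
E_8/P_1&23&1,2,4,6,7,8,10,12&23&4,6,10\\
E_8/P_2&17&1,2,3,4,5,6,7,8&17&4,5,6\\
E_8/P_3&13&1,2,2,3,4,5,6,7&13&2,3,6\\
E_8/P_4&9&1,2,2,2,3,3,4,5&&\\
E_8/P_5&11&1,2,2,3,3,4,4,5&11&3,4,4,5\\
E_8/P_6&14&1,2,2,3,4,5,6,8&&\\
E_8/P_7&19&1,2,2,5,6,8,9,12&19&2,6,9\\
E_8/P_8&29&1,2,6,8,10,12,14,18&29&6,10
\end{array}$$

This proves \ref{list} for these spaces. For $F_4/P_4$, $E_6/P_2$, $E_7/P_1$ and $E_8/P_8$, the general functions begin with $x^3$, $x^4+y^3$, $x^3y+y^3$ and $x^5+y^3$. These are the singularities $A_2,E_6,E_7,E_8$ that Perrin and Smirnov found at $\tau=0$ \cite{ps}. For $F_4/P_3$ we get $x^4+xy^2$, of type $D_5$.

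\subsection{Higher Picard number}

Let $Y$ be the fiber of a projection $G/P\to G/Q$. Then $r$ divides the index of $Y$, and $P_Y$ divides $P_X$. So a balanced divisor of $r$ is also a balanced divisor of the index of $Y$. Moreover $D$ is the sum of the corresponding polynomials for $Y$ and for $G/Q$.

\begin{lemm}\label{typeA}
Let $Y$ be a flag variety of $GL_k$, with at least two blocks, of sizes $m_1,m_2,\ldots$ Let $d$ be a balanced divisor of its index. Then $d$ divides each $m_i$, and $D_d=0$ for $Y$.
\end{lemm}

\proof
Being balanced means that $\lfloor k/d\rfloor=\sum\lfloor m_i/d\rfloor$. So the remainders of the $m_i$ modulo $d$ have sum less than $d$. But $d$ divides each $m_i+m_{i+1}$, which is the degree of $c_1(Y)$ on a Schubert curve. Hence all the remainders are zero. \qed

\medskip\noindent{\it End of the proof of \ref{list}}.
Let $X$ have Picard number at least two, and suppose that $d\mid r$ is resonant. The lemma excludes type $A$.

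In types $B,C,D$, let $P_k\supset P$ correspond to the last marked node. In type $D_n$ we may suppose by symmetry that $k\ne n-1$. The fiber of $X\to G/P_k$ is a flag variety of $GL_k$. By the lemma $d$ divides $k$, and $D_d$ is given by (\ref{bc}) or (\ref{dd}). It is zero if $d$ is odd, and has constant term $-k/d$ if $d$ is even. So $d$ is not resonant.

Now let $G$ be exceptional. By Proposition \ref{compare}, the coefficients of $t^i$ and $t^{1-i}$ in $D_d$ are opposite, so $d\ge4$. For each marked node $i$, let $Y_i$ be the fiber of the projection that forgets it. Its diagram is the connected component of $i$, once the other marked nodes are removed.

If this diagram has type $A$, the lemma shows that it has rank at least seven. This only happens for $E_8$, with marked nodes $2$ and $i=5$. Then $Y_2$ has type $A_4$, a contradiction. So no diagram of type $A$ occurs, which leaves two possibilities.
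\begin{itemize}
\item $G=F_4$, with marked nodes $1$ and $4$. The indices of $Y_1$ and $Y_4$ are $5$ and $6$, which are coprime.
\item $G=E_n$, with marked nodes $1$ and $j\ge6$. The index of $Y_1$ is $8,12,17$ for $j=6,7,8$, and that of $Y_j$ is $n+j-4$. A common divisor $d\ge4$ requires $j=6$ and $d=4$ or $8$. But then $P_{Y_1}=(1+t)(1+t^2)(1+t^3)(1+t^4)$, and $d$ is not balanced.\qed
\end{itemize}

\section{A non reduced example}

The small quantum ring can have singularities that are not forced by the grading.

\begin{prop}
Let $X=G_Q(k,2n)$ with $k\le n-2$. If $n$ and $k+1$ have a common odd divisor $d>1$, then $QH^*(X)_{q=1}$ is not semisimple.
\end{prop}

\proof
By \cite{st}, $QH^*(X)=\CC[X_1,\ldots,X_n,q]/(R_1,\ldots,R_n)$, where $R_i$ is a homogeneous deformation of the basic invariant $Y_i$. One of these invariants is the Pfaffian, the product of two generators of degrees $k$ and $n-k$. Its degree $n$ is less than $r$, so it is not deformed.

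Note that $d$ divides $r$. Set to zero the generators whose degree is not divisible by $d$, and let $m$ be the number of the other ones. The relations whose degree is not divisible by $d$ are then satisfied. We saw that the constant term of $D_d$ is $-1$, so $m+1$ relations remain. One of them is the Pfaffian, and both of its factors have been set to zero.

We are left with $m$ weighted homogeneous equations in $m+1$ unknowns, including $q$. They have a non zero solution. It has $q\ne0$, since the $Y_i$ only vanish simultaneously at the origin, so we can rescale it to $q=1$. At this point the differential of the Pfaffian is zero. The Jacobian matrix of the $R_i$ is thus singular, and the point is not reduced. \qed

\medskip
This applies to $k=5$ and $n=3+3\cdot2^{a}$ with $a\ge1$, starting with $G_Q(5,18)$. The index is $3\cdot2^{a+1}$, so these spaces are not resonant, and $A_\tau$ is semisimple for general $\tau\in M_0$. The last conclusion also holds for $E_8/P_4$, whose small quantum ring is listed as non semisimple in \cite{gllx}.

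\section{Complex conjugates of Schubert classes}

Let $X$ be cominuscule. This includes the minuscule spaces, after enlarging $G$ if necessary. We take $q=1$ and $\tau=0$, and write $A$ for the quantum algebra.

\begin{prop}\label{unitary}
There is a positive definite Hermitian form on $A$, for which the Schubert classes are orthogonal, and the adjoint of any multiplication operator is a multiplication operator.
\end{prop}

Buch and Pandharipande built such a form out of strange duality \cite{bp}. We construct it directly, and then deduce strange duality. The starting point is the normality of Kostant's cyclic element \cite{kos}. Its relation to quantum cohomology is explained in \cite{gm}, and normality was studied for related chiral rings in \cite{dlz}.

\medskip\proof
Let long roots have square length two, and let $\omega$ be the fundamental weight of $X$. Index the Schubert classes $\s_\mu$ by $\mu\in W\omega$. We have $(\mu,\alpha)\in\{0,\pm1\}$ for every root $\alpha$. Add to the simple roots the lowest root $\alpha_0$, write $\sum_{i=0}^nn_i\alpha_i=0$ with $n_i>0$, and put $c_i=2/(\alpha_i,\alpha_i)$.

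Let $E_i$ send $\s_\mu$ to $\s_{s_i\mu}$ if $(\mu,\alpha_i)=1$, and to zero otherwise. Let $F_i$ be its transpose. Let $\lambda\in\ft\simeq\ft^*$ act on $\s_\mu$ by $(\mu,\lambda)$. Then $[F_i,E_j]=\delta_{ij}\alpha_i$. By the quantum Chevalley formula \cite{fw,cmp}, the hyperplane class acts by $h=\sum_{i=0}^nc_iE_i$. In equivariant quantum cohomology it acts, up to a scalar operator, by $h+\lambda$, where $\lambda$ is the equivariant parameter \cite{mih}.

Declare the $\s_\mu$ orthogonal, with square norms $\nu(\mu)=e^{(\xi,\mu-\omega)}$ for some real $\xi$. Then $E_i^*=\rho_iF_i$, where the $\rho_i$ can be any positive numbers with $\prod\rho_i^{n_i/c_i}=1$. Choose them proportional to $n_i/c_i^2$. Then $[h^*,h]=\sum c_i^2\rho_i\alpha_i=0$, so $h$ is normal.

Let $\fl\subset\mathrm{End}(A)$ be the Lie algebra generated by the $E_i$ and $F_i$. It is stable under adjoints, hence reductive. Put $\fl_0=\ft$, and for $j>0$ let $\fl_j$ and $\fl_{-j}$ be spanned by the brackets of length $j$ in the $E_i$ and in the $F_i$. Then $\fl=\sum\fl_j$ and $[\fl_i,\fl_j]\subset\fl_{i+j}$. The centralizer $\fc$ of $h$ in $\fl$ is stable under adjoints. It is the kernel of the self-adjoint operator $\ad h^*\,\ad h$, which preserves each $\fl_j$. So $\fc=\sum\fc_j$, where $\fc_j=\fc\cap\fl_j$.

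Clearly $\fc_0=0$. Hence any $x\in\fc_i$ is normal, so $\ad x$ is diagonalizable and has the same kernel as $\ad x^*$. We show that $[x,y]=0$ for $y\in\fc_j$, by induction on $|i|+|j|$. We may suppose that $0<|i|\le|j|$, and, replacing $x$ by $x^*$, that $i$ and $j$ have opposite signs. Then $[x,y]\in\fc_{i+j}$ commutes with $x$ by induction, so it is zero.

Thus $\fc$ is abelian, so it is a Cartan subalgebra of $\fl$. Its weight spaces in $A$ are lines, since those of $\ft$ are. For general $\lambda$ the operator $h+\lambda$ has simple spectrum. Its centralizer in $\fl$, of dimension at least $\dim\fc$, then consists of equivariant multiplication operators. Letting $\lambda$ tend to zero, we see that $\fc$ consists of multiplication operators of $A$. It generates an algebra of dimension $N$ which is stable under adjoints, and this must be $A$. \qed

\medskip
It follows that $A$ is semisimple, and that the adjoint of a class $a$ is the conjugate function $\bar a$. Let $\int$ denote the coefficient of the punctual class $\s(pt)$, and $\s_\mu^\vee$ the Poincar\'e dual of $\s_\mu$. The Hermitian product of $a$ and $b$ is the coefficient of $1$ in $a\bar b$, that is, $\int a\bar b\,\s(pt)$. So the orthogonality of the Schubert classes means that
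$$\bar\s_\mu\,\s(pt)=\nu(\mu)\,\s_\mu^\vee .$$
Applied to $\s(pt)$ itself, this shows that multiplication by $\s(pt)$ is a multiple of a unitary operator. Its matrix in the orthogonal Schubert basis has non negative entries, so it is a monomial matrix. Hence $\bar\s_\mu$ is a positive multiple of a Schubert class.

The same formula gives the quantum Euler class as
$$e(X)=\sum_\mu\s_\mu\s_\mu^\vee=\s(pt)\sum_\mu\frac{|\s_\mu|^2}{\nu(\mu)}.$$
This makes visible the positivity of $e(X)/\s(pt)$, conjectured in \cite{cmp3} and proved in \cite{lw}.

\begin{thebibliography}{99}\small
\bibitem{bp} A. Buch, R. Pandharipande, {\it Tevelev degrees in Gromov-Witten theory}, arXiv:2112.14824.
\bibitem{cmp} P.E. Chaput, L. Manivel, N. Perrin, {\it Quantum cohomology of minuscule homogeneous spaces}, arXiv:math/0607492.
\bibitem{cmp2} P.E. Chaput, L. Manivel, N. Perrin, {\it Quantum cohomology of minuscule homogeneous spaces II: hidden symmetries}, arXiv:math/0609796.
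\bibitem{cmp3} P.E. Chaput, L. Manivel, N. Perrin, {\it Quantum cohomology of minuscule homogeneous spaces III: semi-simplicity and consequences}, arXiv:0710.1224.
\bibitem{cp} P.E. Chaput, N. Perrin, {\it On the quantum cohomology of adjoint varieties}, arXiv:0904.4824.
\bibitem{dlz} P. Di Francesco, F. Lesage, J.-B. Zuber, {\it Graph rings and integrable perturbations of $N=2$ superconformal theories}, Nuclear Phys. B 408 (1993).
\bibitem{fw} W. Fulton, C. Woodward, {\it On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).
\bibitem{gllx} S. Galkin, N.C. Leung, C. Li, R. Xiong, {\it A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, with an appendix by P. Belmans and M. Reineke, arXiv:2509.01101.
\bibitem{gep} D. Gepner, {\it Fusion rings and geometry}, Comm. Math. Phys. 141 (1991).
\bibitem{gm} V. Golyshev, L. Manivel, {\it Quantum cohomology and the Satake isomorphism}, arXiv:1106.3120.
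\bibitem{her} C. Hertling, {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.
\bibitem{hm} D. Holmes, G. Muratore, {\it Effective Gromov-Witten computations for GKM spaces and a semisimple application}, arXiv:2610.37273.
\bibitem{kkpy} L. Katzarkov, M. Kontsevich, T. Pantev, T.Y. Yu, {\it Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.
\bibitem{kos} B. Kostant, {\it The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem{ks} A. Kuznetsov, M. Smirnov, {\it Residual categories for (co)adjoint Grassmannians of classical types}, Compos. Math. 157 (2021).
\bibitem{llyz} C. Li, Z. Liu, T.Y. Yu, C. Zhang, {\it Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.
\bibitem{lw} X. Liu, C. Wang, {\it Complexity of quantum cohomology}, arXiv:2603.02736.
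\bibitem{mih} L. Mihalcea, {\it On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007).
\bibitem{ps} N. Perrin, M. Smirnov, {\it On the big quantum cohomology of coadjoint varieties}, arXiv:2112.12436.
\bibitem{rob} M. Roberts, {\it Equivariant Milnor numbers and invariant Morse approximations}, J. London Math. Soc. 31 (1985).
\bibitem{st} B. Siebert, G. Tian, {\it On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997).
\end{thebibliography}

\end{document}
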